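\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{microtype}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]

\newcommand{\eps}{\varepsilon}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\ball}{\mathsf{ball}}

\begin{document}

\title{Fractal dimension and the treewidth of spanners: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit the treewidth of spanners on Euclidean pointsets of low \emph{fractal dimension}.
A theorem of [Sidiropoulos, Singhal \& Sridhar, SoCG 2018] provides, for a dense set of values $\delta\in(1,d)$, arbitrarily large $n$-point sets in $\mathbb{R}^d$ of fractal dimension at most $\delta$, all of whose $c$-spanners have treewidth $\Omega(n^{1-1/\delta}/c^{d-1})$.
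Its proof finds a $d$-dimensional grid minor in the spanner, and then appeals to a theorem on the treewidth of grids.

We give a short, self-contained proof in which both steps are replaced by one union bound.
The argument also yields slightly more: it applies to every $\delta\in(1,d)$, and it improves the denominator from $c^{d-1}$ to $c^{\delta-1}$.
\end{abstract}

\section{Introduction}

Geometric problems tend to become harder as the dimension grows, and one reason is that separators become larger.
For $n$ points in $\mathbb{R}^d$, the typical separator size is $n^{1-1/d}$.
Sidiropoulos and Sridhar \cite{SS17} showed that in several such bounds the ambient dimension $d$ can be replaced by the fractal dimension $\delta$ of the input.
In particular, for fixed $d$, $\eps>0$ and $\delta>1$, such an input has a $(1+\eps)$-spanner of pathwidth $O(n^{1-1/\delta}\log n)$.

Sidiropoulos, Singhal and Sridhar \cite{SSS18} proved that the exponent $1-1/\delta$ cannot be lowered.
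The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Our contribution}

We prove the following statement from first principles.

\begin{theorem}\label{thm:main}
Fix an integer $d\geq 2$ and a real number $\delta\in(1,d)$.
For every $n_0\in\mathbb{N}$ there is a set $P\subset\mathbb{R}^d$ with $n\geq n_0$ points and fractal dimension at most $\delta$, such that for every $c\geq 1$, every $c$-spanner $G$ of $P$ satisfies
\[
\tw(G)=\Omega\left(\frac{n^{1-1/\delta}}{c^{\delta-1}}\right).
\]
The hidden constants, both here and in the bound on the fractal dimension, depend only on $d$.
\end{theorem}

Theorem 1.1 of \cite{SSS18} is the same statement with the larger denominator $c^{d-1}$, and with $\delta$ replaced by some $\delta'$ within a prescribed distance $\eps$ of $\delta$.
It follows from Theorem \ref{thm:main} by taking $\delta'=\delta$.
That paper also uses its construction in reductions for Euclidean TSP and Independent Set of Unit Balls; we do not revisit these applications.

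\subsection{Overview of techniques}

\paragraph*{The earlier proof}
The pointset of \cite{SSS18} is the \emph{Cantor crossbar}, a union of axis-parallel rows of points whose positions are given by a Cantor set.
It is defined through $d+1$ recursive families of pointsets, and its dimension is bounded through $d+1$ recursive families of coverings.
Given a $c$-spanner, the rows are thinned out according to $c$, the remaining ones are converted into paths that are disjoint in each direction, and these paths are contracted to a $d$-dimensional grid.
The treewidth of that grid is quoted from \cite{KOY10}.

\paragraph*{The crossbar without recursion}
We keep the crossbar, but describe it by one set $A$ of integers: those whose binary digits vanish outside an evenly spread set of positions.
The density of these positions can be any real number in $(0,1)$, so $\delta$ need not be approximated.
All that we need to know about $A$ follows by counting digits.

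\paragraph*{From separators to blocked rows}
A graph of small treewidth has a small set $S$ whose removal separates two random points of $A^d$ with probability at least $1/2$.
In a $c$-spanner, removing $S$ can disconnect a row only if $S$ comes within distance $c/2$ of it.
Two random points of $A^d$ are joined by a chain of $d$ rows, each uniformly distributed in its direction.
Hence $S$ comes close to a constant fraction of all rows, and so it is large.
It never matters how the paths of the spanner intersect each other.
This is why no thinning, disjoint paths, minors, or results on grids are needed.

\subsection{Other related work}

Bounding separators from below by routing between all pairs of vertices is a classical method (see, e.g., \cite{LR99}), and so is routing one coordinate at a time.
Two earlier uses of it are close to ours.
Gladkova and Shum \cite{GS18} describe Cantor crossbars by digits, as the ``complete lines'' of generalized Sierpi\'{n}ski carpets, and use this routing to bound the separators of their unit-distance graphs.
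They do not consider spanners, which need not contain the edges of those graphs.
Buchin, Rehs and Scheele \cite{BRS25}, following an idea that they attribute to Korhonen, use the same routing to bound the treewidth of the $d$-dimensional grid graph.
They then transfer the bound to spanners, and obtain the optimal trade-off between stretch and treewidth in terms of the ambient dimension.

What we add is to run this argument on whole rows, directly against a separator of the unknown spanner.
Passing from a separator to its neighborhood is in the spirit of the invariance of separation under rough isometries, due to Benjamini, Schramm and Tim\'{a}r \cite{BST12}.
Sets defined by digit restrictions are standard examples in fractal geometry \cite{BP17}.
For upper bounds on the separators of greedy spanners in terms of fractal dimension, see Le and Than \cite{LT24}.

\subsection{Preliminaries}

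We use the notion of dimension from \cite{SS17,SSS18}.
The only property of an $\eps$-net of $P$ needed for Theorem \ref{thm:main} is that it is a subset of $P$ with pairwise distances at least $\eps$.

\begin{definition}[\textbf{Fractal dimension}]
A set $P\subset\mathbb{R}^d$ has \emph{fractal dimension at most $\delta$} if
$|N\cap\ball(x,r)|=O((r/\eps)^\delta)$
whenever $\eps>0$, $r\geq 2\eps$, $x\in\mathbb{R}^d$, and $N$ is an $\eps$-net of $P$.
\end{definition}

For finite sets this is meaningful only when the hidden constant is independent of $|P|$, as it will be here.

\begin{definition}[\textbf{$c$-spanner}]
An edge-weighted graph $G$ on the vertex set $P\subset\mathbb{R}^d$ is a \emph{$c$-spanner} of $P$ if its shortest-path metric satisfies
$\|p-q\|_2\leq d_G(p,q)\leq c\|p-q\|_2$ for all $p,q\in P$.
\end{definition}

\begin{definition}[\textbf{Treewidth}]
A \emph{tree-decomposition} of $G$ is a tree $T$ with a \emph{bag} $V_t\subseteq V(G)$ at each node $t$, such that each edge of $G$ lies in some bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
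The \emph{treewidth} $\tw(G)$ is the minimum of $\max_t|V_t|-1$ over all tree-decompositions.
\end{definition}

The next lemma is standard \cite{RS86}; we include its proof for completeness.

\begin{lemma}\label{lem:separator}
For every graph $G$ and every $W\subseteq V(G)$, there is a set $S$ of at most $\tw(G)+1$ vertices such that each component of $G-S$ contains at most half of $W$.
\end{lemma}

\begin{proof}
In an optimal tree-decomposition, place each $w\in W$ at a node whose bag contains it.
Let $t$ be a node that minimizes the total distance in $T$ to the placed elements, and let $S=V_t$.
No component of $T-t$ holds more than half of $W$, since otherwise one step into it would decrease the total distance.
The nodes whose bags meet a given component of $G-S$ form a subtree that avoids $t$, so they lie in a single component of $T-t$.
\end{proof}

\subsection{Organization}
Section \ref{subsec:crossbar} defines the pointset and bounds its dimension.
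Section \ref{subsec:treewidth} bounds the treewidth of its spanners and deduces Theorem \ref{thm:main}.

\section{A lower bound on the treewidth of spanners}

Throughout this section we let $\alpha=\frac{\delta-1}{d-1}\in(0,1)$, so that $\delta=1+\alpha(d-1)$.

\subsection{A Cantor crossbar of any dimension}\label{subsec:crossbar}

\paragraph{Construction of the crossbar.}
Let $J=\{j\in\mathbb{Z}:\lfloor\alpha(j+1)\rfloor>\lfloor\alpha j\rfloor\}$.
The sequence $\lfloor\alpha j\rfloor$ increases in steps of $0$ or $1$, so for all integers $u\leq v$,
\begin{equation}\label{eq:J}
|J\cap[u,v)|=\lfloor\alpha v\rfloor-\lfloor\alpha u\rfloor\leq\alpha(v-u)+1.
\end{equation}
Fix an integer $k\geq 1$ and let $L=2^k$.
Let $A$ consist of all sums of distinct powers $2^j$ with $j\in J\cap[0,k)$, including the empty sum.
For example, $\alpha=1/2$ and $k=4$ give $A=\{0,2,8,10\}$.

A \emph{row in direction $i$} is a set of $L$ points of $\mathbb{Z}^d$ in which the $i$-th coordinate ranges over $\{0,\ldots,L-1\}$ and each other coordinate is fixed to some element of $A$.
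There are $|A|^{d-1}$ rows in each of the $d$ directions.
Let $P$ be the union of all rows, and let $n=|P|$.
Note that $A^d\subseteq P$.
Since $|A|=2^{\lfloor\alpha k\rfloor}$, we have
\begin{equation}\label{eq:size}
L^\alpha/2\leq|A|\leq L^\alpha
\qquad\text{and}\qquad
L\leq n\leq dL|A|^{d-1}\leq dL^\delta.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $0<s\leq r$ and let $I$ be a closed interval of length $r$.
Then $A\cap I$ can be covered by at most $16(r/s)^\alpha$ half-open intervals of length $s$.
\end{lemma}

\begin{proof}
Choose integers $u<v$ with $s/2<2^u\leq s$ and $r<2^v\leq 2r$.
The interval $I$ meets at most two of the dyadic intervals $[t2^v,(t+1)2^v)$, $t\in\mathbb{Z}$.
Within either one, the dyadic interval of length $2^u$ that contains a number $a\in A$ is determined by the binary digits of $a$ in positions $u,\ldots,v-1$, and these digits vanish outside $J$.
By \eqref{eq:J}, the number of dyadic intervals of length $2^u\leq s$ that meet $A\cap I$ is therefore at most
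$2\cdot 2^{\alpha(v-u)+1}\leq 4(4r/s)^\alpha\leq 16(r/s)^\alpha$.
\end{proof}

\begin{lemma}\label{lem:dimension}
The fractal dimension of $P$ is at most $\delta$, with a constant that depends only on $d$.
\end{lemma}

\begin{proof}
Let $N$ be an $\eps$-net of $P$, let $r\geq 2\eps$, and put $s=\eps/\sqrt{d}$.
A half-open cube of side $s$ contains at most one point of $N$.
Consider the points of $\ball(x,r)$ that lie on rows in direction $i$.
Their $i$-th coordinates are covered by at most $2r/s+1$ half-open intervals of length $s$.
By Lemma \ref{lem:cover}, each of their other coordinates is covered by at most $16(2r/s)^\alpha$ such intervals.
Taking products and summing over $i$ gives
\[
|N\cap\ball(x,r)|\leq d\,(2r/s+1)\left(16(2r/s)^\alpha\right)^{d-1}=O\left((r/\eps)^{\delta}\right).\qedhere
\]
\end{proof}

\subsection{Treewidth and blocked rows}\label{subsec:treewidth}

\begin{lemma}\label{lem:treewidth}
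Let $G$ be a $c$-spanner of $P$, and suppose that every closed interval of length $c$ contains at most $b$ elements of $A$. Then
\[
\tw(G)+1\geq\frac{1}{2d}\left(\frac{|A|}{b}\right)^{d-1}.
\]
\end{lemma}

\begin{proof}
Let $S$ be the set given by Lemma \ref{lem:separator} for $W=A^d$.
Say that a vertex $w\in S$ \emph{blocks} a row if it is within Euclidean distance $c/2$ of some point of the row.
In that case each of the $d-1$ fixed coordinates of the row is within $c/2$ of the corresponding coordinate of $w$.
Hence at most $|S|\,b^{d-1}$ rows in each direction are blocked.

An unblocked row lies in a single component of $G-S$.
Indeed, if $p$ and $q$ are consecutive points of the row, then every vertex $w$ on a shortest path between them satisfies
\[
\|p-w\|_2+\|w-q\|_2\leq d_G(p,q)\leq c.
\]
Thus $w$ is within distance $c/2$ of $p$ or of $q$, and so $w\notin S$.

Now pick $x,y\in A^d$ independently and uniformly at random.
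For $0\leq i\leq d$, let
\[
z_i=(y_1,\ldots,y_i,x_{i+1},\ldots,x_d),
\]
so that $z_0=x$ and $z_d=y$.
For $1\leq i\leq d$, the points $z_{i-1}$ and $z_i$ lie on a common row $R_i$ in direction $i$.
Since $z_i$ is uniform in $A^d$, the row $R_i$ is uniform among the $|A|^{d-1}$ rows in that direction.
If no $R_i$ is blocked, then $x$ and $y$ lie in a common component of $G-S$.
By the choice of $S$, the latter event has probability at most $1/2$, whatever the value of $x$.
Therefore
\[
\frac12\leq\Pr[\text{some $R_i$ is blocked}]\leq d\cdot\frac{|S|\,b^{d-1}}{|A|^{d-1}},
\]
and the lemma follows from $|S|\leq\tw(G)+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $k$ so that $L\geq n_0$.
Then $P$ has $n\geq n_0$ points, and its fractal dimension is at most $\delta$ by Lemma \ref{lem:dimension}.
Let $c\geq 1$ and let $G$ be a $c$-spanner of $P$.
A half-open interval of length $1$ contains only one integer, so Lemma \ref{lem:cover} with $s=1$ and $r=c$ allows us to take $b=16c^\alpha$ in Lemma \ref{lem:treewidth}.
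Also $\tw(G)\geq 1$, because $G$ has an edge.
Together with \eqref{eq:size}, this gives
\[
2\,\tw(G)\geq\tw(G)+1
\geq\frac{1}{2d}\left(\frac{L^\alpha}{32\,c^\alpha}\right)^{d-1}
=\frac{L^{\delta-1}}{2d\cdot 32^{d-1}\,c^{\delta-1}}
\geq\frac{(n/d)^{1-1/\delta}}{2d\cdot 32^{d-1}\,c^{\delta-1}}.\qedhere
\]
\end{proof}

\begin{Remark}
The proof of Lemma \ref{lem:treewidth} never uses that the vertices of $S$ belong to $P$.
Hence Theorem \ref{thm:main} also holds for spanners with Steiner points, that is, for finite graphs with Euclidean edge lengths that may have additional vertices anywhere in $\mathbb{R}^d$, and that have stretch at most $c$ between points of $P$.
\end{Remark}

\end{document}
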